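\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\bes}{\dot b_{X}^{\theta,q}}

\begin{document}

\title[Optimal embeddings under convexity]{OPTIMAL SOBOLEV AND BESOV EMBEDDINGS
UNDER CONVEXITY: SYMMETRIZATION, LOCALIZATION AND THE GROWTH OF NEIGHBORHOODS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the embeddings of first order Sobolev spaces and of Besov spaces
into rearrangement invariant spaces, for every log-concave probability measure and
for convex weighted manifolds with nonnegative Bakry-\'{E}mery curvature. An
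embedding holds if and only if a maximal Hardy operator, built from the measures of
the metric neighborhoods of sets, is bounded. The two norms agree up to constants
that do not depend on the dimension, the measure or the function spaces. We show
that no criterion stated in terms of the isoperimetric profile has this property.
Applications include optimal target spaces, two-sided estimates of growth envelopes,
and a necessary and sufficient form of the Morrey-Sobolev theorem.
\end{abstract}

\maketitle
\tableofcontents

\section*{Preface}

Symmetrization converts an isoperimetric inequality into a list of Sobolev and Besov
embeddings. On certain model spaces the list is known to be complete. Here we find
the complete list, with uniform constants, for every convex body and every
log-concave measure. In general it is not determined by the isoperimetric profile.
What determines it is how the neighborhoods of a single set can grow over all
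distances at once.

\section{Introduction}

Let $(\Omega,d,\mu)$ be a metric probability space. We write $f_\mu^{\ast}$ for the
decreasing rearrangement of $f$, $f_\mu^{\ast\ast}(t)=\frac1t\int_0^tf_\mu^{\ast}$,
$f_\Omega=\int f\,d\mu$, and $m(f)$ for a median of $f$. For $A\subset\Omega$ let
\[
A_r=\{x:d(x,A)<r\}.
\]
The \textbf{isoperimetric profile} $I(t)$ is the infimum of
$\liminf_{r\to0}(\mu(A_r)-\mu(A))/r$ over the Borel sets of measure $t$. For a
Lipschitz function, $|\nabla f|(x)=\limsup_{y\to x}|f(x)-f(y)|/d(x,y)$. Given a
rearrangement invariant (r.i.) space $X$ with fundamental function $\phi_X$, put
\[
K(t,f)=\inf\{\|f-g\|_X+t\|\,|\nabla g|\,\|_X:\ g\in Lip(\Omega)\}.
\]
For $0<\theta<1$ and $1\le q\le\infty$, the \textbf{Besov seminorm} of $f\in X$
is\footnote{This is equivalent to the usual integral over $(0,\infty)$. In
\cite{MM2} the integral stops at $\mu(\Omega)$. The full range makes our statements
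invariant under rescaling of the metric.}
\[
\|f\|_{\bes}=\big\|\big(2^{-i\theta}K(2^i,f)\big)_{i\in\mathbb Z}\big\|_{\ell^q}.
\]

For spaces with a concave profile, Mart\'{\i}n and Milman \cite{MM2} proved that
\begin{equation}\label{mm}
|f|_\mu^{\ast\ast}(t)-|f|_\mu^{\ast}(t)\le16\,\frac{K(t/I(t),f)}{\phi_X(t)},
\qquad0<t<1/2 .
\end{equation}
From (\ref{mm}) they derived Besov embeddings, upper bounds for growth envelopes and
sufficient conditions for continuity. The first order theory is older (cf.
\cite{Ma}, \cite{MM1}, \cite{CPS}). It says that the Sobolev inequality
\begin{equation}\label{sob}
\|f-f_\Omega\|_Y\le C_1\|\,|\nabla f|\,\|_X,\qquad f\in Lip(\Omega),
\end{equation}
holds whenever the \textbf{isoperimetric Hardy operator}\footnote{We stop at $3/4$
instead of the customary $1/2$. For concave profiles this only affects constants.}
\[
Q_Ih(s)=\int_s^{3/4}h(t)\frac{dt}{I(t)}
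\]
is bounded from $X$ to $Y$.

The basic question about such results is whether they find all the embeddings of the
given space. In \cite{MM1}, a space for which the condition on $Q_I$ is also
necessary is said to be of \emph{isoperimetric Hardy type}. This is known for
Lipschitz domains, with constants that depend on the domain \cite{EKP}, and for
Gaussian measure, spheres and certain product measures (\cite{CP}, \cite{MM1},
\cite{CPS}). These spaces have a nested family of nearly extremal sets. For Besov
spaces on $\mathbb R^n$ the optimal targets were found by Netrusov \cite{Ne}.

For a general log-concave measure, the closest results that we know are those of
E.~Milman (\cite{EM1}, \cite{EM2}, \cite{EM3}). He showed that, under convexity
assumptions, Poincar\'{e}, Orlicz-Sobolev and concentration inequalities imply
isoperimetric inequalities with dimension free constants. These theorems bound the
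profile one level at a time. They do not decide the limiting embeddings, to which
many levels contribute.

It is instructive to look at the obvious test functions. Let $\cD$ be the cone of
nonnegative, nonincreasing functions on $(0,1]$ that vanish on $(3/4,1]$. Given
$h\in\cD$ and a set $A$, the function
\[
x\mapsto\int_{d(x,A)}^\infty h(\mu(A_r))\,dr
\]
has a gradient whose rearrangement is, in effect, at most $h$. Its value on $A$ is
the full integral. This suggests the \textbf{maximal Hardy operator}
\begin{equation}\label{H1}
\cH h(s)=\sup_{\mu(A)\ge s}\int_0^\infty h(\mu(A_r))\,dr,\qquad0<s<1 .
\end{equation}
Since $\frac{d}{dr}\mu(A_r)\ge I(\mu(A_r))$ a.e., we have $\cH h\le Q_Ih$. The
operator $Q_I$ chooses the worst set separately at each level, while $\cH$ has to use
the same set at all levels. Our first main result says that nothing else is needed.

Both main theorems hold for the spaces that satisfy Condition \ref{cond} below. These
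include all log-concave probability densities on $\mathbb R^n$, and so all convex
bodies. They also include all geodesically convex weighted Riemannian manifolds with
$Ric_\infty\ge0$ whose measure is a probability with finite first moment.

\begin{theorem}\label{T1}
Let $X,Y$ be r.i. spaces. The Sobolev inequality (\ref{sob}) holds if and only if
\[
\|\cH h\|_Y\le C_2\|h\|_X,\qquad h\in\cD .
\]
The best constants satisfy $C^{-1}C_2\le C_1\le CC_2$, where $C$ is an absolute
constant.
\end{theorem}

In the fractional case the function $h$ is allowed to change with the radius. For a
sequence $\hh=(h_i)_{i\in\mathbb Z}$ in $\cD$, let
\begin{gather}
\cH\hh(s)=\sup_{\mu(A)\ge s}\ \sum_{i\in\mathbb Z}2^i\,h_i(\mu(A_{2^i})),\label{H2}\\
\|\hh\|_{X,\theta,q}=\big\|\big(2^{i(1-\theta)}\|h_i\|_X\big)_{i\in\mathbb Z}\big\|_{\ell^q}.
\nonumber
\end{gather}

\begin{theorem}\label{T2}
Let $X,Y$ be r.i. spaces, $0<\theta<1$ and $1\le q\le\infty$. The inequality
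\[
\|f-f_\Omega\|_Y\le C_1\|f\|_{\bes},\qquad f\in X,
\]
holds if and only if $\|\cH\hh\|_Y\le C_2\|\hh\|_{X,\theta,q}$ for all sequences
$\hh$ in $\cD$. The best constants satisfy
$C^{-1}\theta(1-\theta)C_2\le C_1\le CC_2$, where $C$ is an absolute constant.
\end{theorem}

There are no restrictions on $X$ or $Y$. In particular $L^1$ and $L^\infty$ are
allowed. Both theorems come from a pointwise rearrangement inequality (cf. Theorem
\ref{T3}) and its pointwise converse (cf. Theorem \ref{T4}).

The isoperimetric profile cannot replace $\cH$. In Example \ref{ex} we exhibit two
log-concave measures, one on $\mathbb R^n$ and one on $\mathbb R$, that have the same
profile, while their best constants in the same Sobolev inequality differ by a factor
of at least $\sqrt n/6$. So log-concave measures are not uniformly of isoperimetric
Hardy type.

The main difficulty is to find the set $A$. A function that is large at a point
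forces a chain of balls around that point to lie in sets of controlled measure (cf.
\cite{HK} for arguments of this kind). But the chain changes from point to point, and
in high dimensions a single ball carries almost no mass. We need one set, comparable
in measure to a level set of the function, that follows one chain. We get it from a
dichotomy. The parts of a chain along which the measure grows fast are matched by a
set with exponentially growing neighborhoods. The remaining parts vary so slowly with
the point that, by the isoperimetric inequality, they cannot cut the level set into
small pieces.

Section \ref{s2} contains the background, and Section \ref{s3} the only two places
where convexity is used. The main theorems are proved in Section \ref{s4} and applied
in Section \ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{Background}

The letters $c,C$ denote positive absolute constants, and $B(x,r)$ is an open ball.
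Convexity enters through the following localization property.

\begin{condition}\label{cond}
$(\Omega,d)$ is separable, $\mu$ is a non-atomic Borel probability measure with full
support, and $\int d(x,x_0)\,d\mu(x)<\infty$. Moreover, let $\sigma$ be a bounded
Borel function with $\int\sigma\,d\mu=0$, and let $u$ maximize $\int\sigma u\,d\mu$
among the $1$-Lipschitz functions. Then there is a disintegration
\[
\mu=\mu|_Z+\int\mu_\alpha\,d\nu(\alpha)
\]
such that $\sigma=0$ a.e. on $Z$ and, for $\nu$-a.e. $\alpha$:

(a) $\mu_\alpha$ is the image of a finite log-concave measure $w_\alpha(z)\,dz$ on an
interval under a unit speed geodesic $\gamma_\alpha$, and $u(\gamma_\alpha(z))=-z$.

(b) $\int_{-\infty}^z(\sigma\circ\gamma_\alpha)\,w_\alpha\ge0$ for all $z$, with
equality for $z=\infty$.
\end{condition}

The measures $\mu_\alpha$ are called \textbf{needles}. On a needle we regard
functions on $\Omega$ as functions of $z$.

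For the weighted manifolds mentioned in the Introduction, the disintegration,
property (a) and the equality in (b) are Klartag's localization theorem
\cite[Theorems 1.4 and 1.5]{Kl}. The inequality in (b) follows from
Kantorovich-Rubinstein duality. Indeed, an optimal coupling of $\sigma_+\mu$ and
$\sigma_-\mu$ is carried by $\{u(x)-u(y)=d(x,y)\}$, so it moves mass along the
needles in the direction of increasing $z$. For a log-concave density $\varphi$ on
$\mathbb R^n$, take $\Omega$ to be its support, extend $u$ to $\mathbb R^n$, apply
Klartag's theorem to Lebesgue measure and the function $\sigma\varphi$, and multiply
the needles by $\varphi$. The case $n=1$ is elementary.

Let $p$ be a log-concave probability density on $\mathbb R$ with distribution
function $P$. Then $p\circ P^{-1}$ is concave (cf. \cite{Bo1}), and therefore
\begin{equation}\label{lc1}
p\ge(\sup p)\min(P,1-P).
\end{equation}
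Suppose that $\rho\ge0$ is Lipschitz and vanishes with probability at least $1/2$.
If $z_0$ is the median of $p$, then
$\int\rho p\le\int|\rho-\rho(z_0)|p\le\int|\rho'|\min(P,1-P)$. Hence
\begin{equation}\label{lc2}
(\sup p)\int\rho\,p\le\int|\rho'|\,p .
\end{equation}

\subsection{Rearrangement invariant spaces}

We follow \cite{BS}. Our r.i. spaces have the Fatou property, and we identify them
with their representation spaces on $(0,1)$. If $a\ge1$, then
$\|h(\cdot/a)\|_X\le a\|h\|_X$. Since
$tg^{\ast\ast}(t)=\inf_{b\ge0}\{bt+\int(g-b)_+\}$ for $g\ge0$, we have, for $a\ge1$
and $g,h\ge0$,
\begin{equation}\label{maj}
\int(h-b)_+\le a\int(g-b)_+\ \text{ for all }b\ge0
\quad\Longrightarrow\quad h^{\ast\ast}\le ag^{\ast\ast}.
\end{equation}
The last inequality implies $\|h\|_X\le a\|g\|_X$ for every $X$. We also use
$\|f-f_\Omega\|_Y\le2\|f-m(f)\|_Y$.

Finally, if $h_i=h$ for all $i$, the operators (\ref{H1}) and (\ref{H2}) satisfy
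\begin{equation}\label{disc}
\cH h\le\cH\hh\le2\,\cH h .
\end{equation}

\section{Two consequences of localization}\label{s3}

\subsection{Summary}

In each of the two lemmas of this section we solve a convex variational problem among
Lipschitz functions, and then examine the solution on its needles.

The first lemma is a Lipschitz truncation in the tradition of Liu \cite{Liu}. For
non-doubling versions see \cite{ABT} and \cite{Sh}. The idea of replacing a maximal
function by a variational problem is used for Riesz transforms in \cite{OSS}. The
second lemma plays the role that the Heintze-Karcher estimate for isoperimetric
minimizers has in \cite{EM3}.

\subsection{Truncation}

\begin{lemma}\label{L1}
Let $g$ be a bounded Lipschitz function. Let $H\ge0$ be a Borel function with
$|(g\circ\gamma)'|\le H\circ\gamma$ a.e. on every unit speed geodesic $\gamma$. For
each $\lambda>0$ there is a $\lambda$-Lipschitz function $\tilde g$ such that
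\[
\mu\{g\ne\tilde g\}\le\frac4\lambda\int(H-\lambda/2)_+\,d\mu .
\]
\end{lemma}

\begin{proof}
By the Arzel\`{a}-Ascoli theorem and Fatou's lemma, the $L^1$ distance from $g$ to
the convex set of $\lambda$-Lipschitz functions is attained at some $\tilde g$. We
may assume that this distance is positive. The Hahn-Banach theorem gives $\sigma$
with $|\sigma|\le1$ and $\sigma=\operatorname{sign}(g-\tilde g)$ on
$\{g\neq\tilde g\}$, such that $\tilde g$ maximizes $\int\sigma v\,d\mu$ among the
$\lambda$-Lipschitz functions $v$. Adding constants to $v$ shows that
$\int\sigma\,d\mu=0$. We apply Condition \ref{cond} with $u=\tilde g/\lambda$.

Fix a needle, with density $w$. Let $M$ be the common mass of $\sigma_+w$ and
$\sigma_-w$, and let $\xi_0,\xi_1:(0,M)\to\mathbb R$ be their quantile functions. By
(b) we have $\xi_0\le\xi_1$. The inequality is strict a.e., because the two measures
are mutually singular.

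Almost everywhere, $g\ge\tilde g$ at $\xi_0$ and $g\le\tilde g$ at $\xi_1$. Hence
$g(\xi_0)-g(\xi_1)\ge\lambda(\xi_1-\xi_0)$. With $\xi_t=(1-t)\xi_0+t\xi_1$, this
gives
\begin{equation}\label{e31}
\frac\lambda2\le\int_0^1\big(H(\xi_t)-\lambda/2\big)_+\,dt\qquad\text{a.e. on }(0,M).
\end{equation}
Since $|\sigma|\le1$, we have $\xi_j'\ge1/w(\xi_j)$ a.e. for $j=0,1$. By the
arithmetic-geometric mean inequality and log-concavity,
\[
\xi_t'\ge w(\xi_0)^{t-1}w(\xi_1)^{-t}\ge1/w(\xi_t).
\]
As $\xi_t$ is increasing, $\int_0^M\varphi(\xi_t)\le\int\varphi w$ for every
$\varphi\ge0$. Integrating (\ref{e31}) we get
$\lambda M/2\le\int(H-\lambda/2)_+w$. Now integrate over the needles and use
$\mu\{g\ne\tilde g\}\le\int|\sigma|\,d\mu=2\int M\,d\nu$.
\end{proof}

\subsection{Sets with exponential growth}

\begin{lemma}\label{L2}
Let $0<s<1/16$ and $\ell>0$. Suppose that there is a bounded Lipschitz function
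$\rho\ge0$ with
\[
\int\rho\,d\mu=1,\qquad\mu\{\rho>0\}\le s,\qquad\int|\nabla\rho|\,d\mu\le1/\ell .
\]
Then there is a set $A$ with $\mu(A)\ge2s$ and $\mu(A_r)\le16s\,e^{32r/\ell}$ for all
$r>0$.
\end{lemma}

\begin{proof}
Put $\kappa=32/\ell$, $s'=16s$, $\psi(t)=\min(1,e^{\kappa t})/s'$ and
$\Psi(t)=\int_{-\infty}^t\psi$. We maximize
\[
\int\big(u\rho-\Psi(u)\big)\,d\mu
\]
over the $1$-Lipschitz functions $u$. Since $\Psi(t)\ge t_+/s'$ and $s'<1$, the
functional tends to $-\infty$ as $|u(x_0)|\to\infty$. So a maximizer $u$ exists, by
the Arzel\`{a}-Ascoli theorem and dominated convergence. The first variation shows
that $\sigma=\rho-\psi(u)$ has mean zero, and that $u$ maximizes
$\int\sigma v\,d\mu$ among the $1$-Lipschitz functions $v$.

Let $A=\{u\ge0\}$. We have $\int\psi(u)\,d\mu=1$, and
$\psi(u)\ge e^{-\kappa r}/s'$ on $A_r$. This gives the bound for $\mu(A_r)$. It
remains to prove that $\mu(A)\ge s'/8$.

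On a needle with density $w$, let $v(z)=\psi(-z)w(z)$ and $M=\int\rho w=\int v$. Call
the needle \emph{bad} if
\[
M\le\frac4{s'}\int_{\{\rho>0\}}w\qquad\text{or}\qquad M\le\frac8\kappa\int|\rho'|w .
\]
On $Z$ we have $0<\rho=\psi(u)\le1/s'$ a.e. Consequently $Z$ and the bad needles
together carry at most $4s/s'+8/(\kappa\ell)=1/2$ of the measure $\rho\mu$. We claim
that every other needle satisfies $\int_{-\infty}^0v\ge M/4$. The claim gives
$\mu(A)/s'\ge1/8$, as required.

Suppose that the claim fails for a needle that is not bad. The median $z_1$ of $v$ is
then positive. The function $v$ is log-concave, so $v\le2v(z_1)$ by (\ref{lc1}).
Therefore
\[
w(z)\le2w(z_1)e^{-\kappa(z_1-z)},\qquad0\le z\le z_1 .
\]
Also $\int_{-\infty}^0w<s'M/4\le s'\int_0^{z_1}v\le\int_0^{z_1}w$. Hence
\[
W:=\int_{-\infty}^{z_1}w\le\frac{4w(z_1)}\kappa .
\]
On the other hand, $W\ge s'M/2\ge2\int_{\{\rho>0\}}w$. So (\ref{lc2}) applies to
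$p=w\chi_{(-\infty,z_1]}/W$, and $\sup p\ge\kappa/4$. Using (b), we obtain
\[
\int|\rho'|w\ge\frac\kappa4\int_{-\infty}^{z_1}\rho w
\ge\frac\kappa4\int_{-\infty}^{z_1}v=\frac{\kappa M}8 .
\]
Thus the needle is bad, a contradiction.
\end{proof}

\section{Oscillations, $K$-functionals and neighborhoods}\label{s4}

\subsection{Summary}

Proposition \ref{P} associates a set $A$ with one layer of a function. Adding up the
layers gives the rearrangement inequality of Theorem \ref{T3}. Theorem \ref{T4} is
its converse. Theorems \ref{T1} and \ref{T2} then follow by taking norms.

For an interval $J=[a,b]$ with interior $J^\circ$, let
$f_J=\max(a,\min(f,b))$. Given a Borel function $f$ and Lipschitz functions $g_i$,
$i\in\mathbb Z$, put
\begin{align*}
G_i&=|\nabla g_i|+2^{-i}|f-g_i|,& \Gamma_i&=G_i+G_{i-1},\\
G_i(J)&=|\nabla g_i|\chi_{\{g_i\in J^\circ\}}+2^{-i}|f_J-(g_i)_J|,&
\Gamma_i(J)&=G_i(J)+G_{i-1}(J).
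\end{align*}
The number $|f_J-(g_i)_J|(x)$ is the length of the part of $J$ that lies between
$f(x)$ and $g_i(x)$. Hence $\Gamma_i(J)$ increases with $J$, and
\begin{equation}\label{add}
\sum_k\Gamma_i(J_k)\le\Gamma_i\qquad\text{if the $J_k$ have disjoint interiors.}
\end{equation}

\subsection{The set associated with one layer}

\begin{proposition}\label{P}
There is an absolute constant $p\in\mathbb N$ with the following property. Suppose
that $\mu\{f>0\}\le1/2$ and $\mu\{f\ge1\}\ge s>0$. Then there are a set $A$ with
$\mu(A)\ge cs$, and intervals $J_i\subset[0,1]$ with disjoint interiors, indexed by a
finite set of integers, such that $\sum|J_i|\ge c$ and, with
$\lambda_i=2^{-i}|J_i|$,
\begin{equation}\label{goal}
\mu(A_{2^{i-p}})\le\min\Big\{\frac34,\
\frac C{\lambda_i}\int\big(\Gamma_i(J_i)-c\lambda_i\big)_+\,d\mu\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
Replacing $s$ by $s/100$, we may assume that $s\le1/100$.

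\textbf{Step 1: The basic scale.} Let
\[
L=\sup\Big\{\frac{\int\rho\,d\mu}{\int|\nabla\rho|\,d\mu}:\
\rho\ge0\text{ bounded and Lipschitz},\ 0<\mu\{\rho>0\}\le s\Big\}.
\]
Clearly $L>0$. If $L$ were infinite, Lemma \ref{L2} would give, for arbitrarily large
$r$, sets with $\mu(A)\ge2s$ and $\mu(A_r)\le3/4$. This is impossible, since each
such $A$ meets a fixed ball of measure greater than $1-s$.

Let $\Lambda\ge1$ be an absolute constant, to be fixed in Step 6. The statement does
not change if we multiply $d$ by a power of $2$ and shift the indices. So we may
assume that $\Lambda L\le1<2\Lambda L$. Fix $p$ with $2^p\ge128\Lambda$. Lemma
\ref{L2}, with $\ell=L/2$, gives a set $A^0$ with $\mu(A^0)\ge2s$ and
\begin{equation}\label{A0}
\mu(A^0_{2^{m-p}})\le\tau_m:=16s\exp(2^m),\qquad m\ge0 .
\end{equation}

\textbf{Step 2: Exceptional sets.} In this proof $I$ and $J$ denote closed dyadic
subintervals of $[0,1]$. Let $\lambda=2^{-m}|J|$. Apply Lemma \ref{L1} to $(g_m)_J$,
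with $H=|\nabla g_m|\chi_{\{g_m\in J^\circ\}}$ and Lipschitz constant $\lambda/16$.
Let
\[
N_m(J)=\{(g_m)_J\ne\tilde g\}\cup\{|f_J-(g_m)_J|>|J|/4\}.
\]
Then $\mu(N_m(J))\le\frac C\lambda\int(G_m(J)-\lambda/32)_+\,d\mu$. If $y,y'$ lie
outside $N_m(J)$ and $d(y,y')\le4\cdot2^m$, then $|f_J(y)-f_J(y')|\le3|J|/4$. In
particular:
\begin{equation}\label{cross}
\begin{array}{c}
\text{if }d(y,y')\le4\cdot2^m,\ f(y)\le\min J\text{ and }f(y')\ge\max J,\\
\text{then }y\in N_m(J)\text{ or }y'\in N_m(J).
\end{array}
\end{equation}
Whenever $\mu(N_m(J))>1/400$, we replace $N_m(J)$ by $\{f>0\}$. This preserves
(\ref{cross}), and it preserves the estimate of the measure with a larger $C$.

Let $I^*=25I\cap[0,1]$, where $25I$ is the concentric dilate of $I$. Define
\[
U_m(I)=\bigcup\big\{N_l(J):\ l\in\{m-1,m\},\ |J|\in\{|I|,2|I|\},\ J\subset I^*\big\}.
\]
This union has at most $80$ terms. Therefore, with $\lambda=2^{-m}|I^*|$,
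\begin{equation}\label{U}
\mu\big(U_m(I)\cup\{f>0\}\big)\le\frac34,\qquad
\mu(U_m(I))\le\frac C\lambda\int\big(\Gamma_m(I^*)-c\lambda\big)_+\,d\mu .
\end{equation}
Put $n(m)=7+\lceil m/2\rceil$. At scale $m\ge0$ we shall only use the intervals with
$|I|\ge2^{-n(m)}$. There are at most $2^{9+m/2}$ of them.

\textbf{Step 3: The first scale.} Let $N$ be the union of the sets $U_0(I)$ with
$|I|\ge2^{-7}$. If $\mu(N)\ge s/2$, one of these sets has measure at least $cs$.
Since $\tau_0\le3/4$, the proposition then follows from (\ref{A0}) and (\ref{U}),
with $A=A^0$ and the single interval $J_0=I^*$.

So assume that $\mu(N)<s/2$. Choose a bounded Borel set
$S\subset\{f\ge1\}\setminus N$ with $\mu(S)\ge s/4$. Then choose $\bar m\ge1$ such
that $\mu(B(x,2^{\bar m}))>3/4$ for all $x\in S$. We say that a pair $(m,I)$, with
$1\le m\le\bar m$ and $|I|\ge2^{-n(m)}$, \emph{traps} $x$ if
\[
B(x,2^m)\subset U_m(I).
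\]

\textbf{Step 4: Chains.} We claim that every $x\in S$ is trapped by pairs $(m,I_m)$,
with distinct $m$, such that the $I_m^*$ have disjoint interiors and
$\sum|I_m^*|\ge1/4$.

Let $\varphi=f_{[0,1]}$. For each $0\le m\le\bar m$ we carry out the following
construction. Start with $z_{m,-1}=0$. For $n=0,\dots,n(m)$, let $I_{m,n}$ be a
dyadic interval of length $2^{-n}$ that contains $z_{m,n-1}$. If
$B(x,2^m)\subset U_m(I_{m,n})$, we stop. Otherwise we pick
\[
y_{m,n}\in B(x,2^m)\setminus U_m(I_{m,n}),\qquad z_{m,n}=\varphi(y_{m,n}).
\]
For $m=0$ we always pick $y_{0,n}=x$, which is allowed since $x\notin N$. For
$m=\bar m$ we always pick a point where $\varphi=0$, which is possible by (\ref{U}).
At these two scales the construction does not stop.

Whenever the terms are defined, we have
\begin{equation}\label{near}
|z_{m,n+1}-z_{m,n}|\le2\cdot2^{-n},\qquad|z_{m+1,n}-z_{m,n}|\le2\cdot2^{-n}.
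\end{equation}
This is trivial for $n\le0$, and we use induction on $n$. Suppose that one of the
inequalities fails. Then there is a dyadic $J$ of length $2^{-n}$ that lies between
the two values and is contained in $[z_{m,n}-2\cdot2^{-n},z_{m,n}+2\cdot2^{-n}]$. By
the induction hypothesis, all points of $J$ are within $6\cdot2^{-n}$ of
$z_{m,n-1}$. In the second case they are also within $10\cdot2^{-n}$ of
$z_{m+1,n-1}$. Hence $J\subset I_{m,n}^*$, and also $J\subset I_{m,n+1}^*$ in the
first case and $J\subset I_{m+1,n}^*$ in the second. So both points involved lie
outside $N_m(J)$. Their distance is less than $3\cdot2^m$, and this contradicts
(\ref{cross}).

Let $z_m=z_{m,n}$ be the last value defined at scale $m$, and let
$\delta_m=2^{-n-1}$. By (\ref{near}),
\[
|z_m-z_{m+1}|\le12\max(\delta_m,\delta_{m+1}).
\]
Since $z_0=1$ and $z_{\bar m}=0$, the intervals $[z_m-12\delta_m,z_m+12\delta_m]$
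cover $[0,1]$. Those that come from scales where the construction did not stop have
total length at most $12\sum_m2^{-n(m)}<1/2$. If the construction stopped at scale
$m$, it did so at an interval $I_m\ni z_m$ of length $\delta_m$. Then $(m,I_m)$ traps
$x$, and $25I_m$ contains $[z_m-12\delta_m,z_m+12\delta_m]$. Thus the corresponding
$I_m^*$ cover a set of measure at least $1/2$. The covering lemma for intervals
gives a disjoint subfamily of total length at least $1/4$, and the claim is proved.

\textbf{Step 5: Large pairs.} Call $(m,I)$ \emph{large} if $\mu(U_m(I))>\tau_m$, and
\emph{small} otherwise. Suppose that, for some $x\in S$, the large pairs in its
family from Step 4 satisfy $\sum|I_m^*|\ge1/8$. Then (\ref{A0}) and (\ref{U}) give
(\ref{goal}) with $A=A^0$ and $J_m=I_m^*$.

So we may assume that, for every $x\in S$, the small pairs in its family satisfy
$\sum|I_m^*|\ge1/8$. Let $S_m$ be the set of $x\in S$ for which $m$ is the least
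scale of a small pair that traps $x$. These are Borel sets, since each pair traps a
closed set of points. Choose $m\ge1$ such that $T=S_m$ has $\mu(T)\ge2^{-m}s/4$. The
set $T_{2^m}$ is covered by the sets $U_m(I)$ with $(m,I)$ small. Hence
\[
\mu(T_{2^m})\le2^{9+m/2}\tau_m\le\exp(C'2^m)\,\mu(T),
\]
where $C'$ is absolute and does not depend on $\Lambda$. Put $a=2(C'+1)$ and
\[
\rho=\big(e^{-a\,d(\cdot,T)}-e^{-a2^{m-1}}\big)_+ .
\]
Then $\int\rho\,d\mu\ge\mu(T)/2\ge e^{-a2^{m-1}}\mu(T_{2^m})$, and
$|\nabla\rho|\le a\rho+ae^{-a2^{m-1}}\chi_{T_{2^m}}$. Therefore
\begin{equation}\label{rho}
\int|\nabla\rho|\,d\mu\le2a\int\rho\,d\mu .
\end{equation}

\textbf{Step 6: Small pairs.} We cut $\rho$ with a partition of unity, in the manner
of the IMS localization formula (cf. \cite{CFKS}). For each small pair $\beta=(l,I)$
with $m\le l\le\bar m$, let
\[
\eta_\beta(y)=\min\Big\{1,\Big(4\cdot2^{-l}\,d\big(y,\Omega\setminus U_l(I)\big)-1\Big)_+\Big\}.
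\]
The sum of the Lipschitz constants of these functions is at most
$\sum_l2^{9+l/2}\cdot4\cdot2^{-l}$, which is an absolute constant. For each subset
$E$ of this finite set of pairs, let
\[
W_E=\prod_{\beta\in E}\eta_\beta\prod_{\beta\notin E}(1-\eta_\beta).
\]
Then $\sum_EW_E=1$ and $\sum_E|\nabla W_E|\le2\sum_\beta Lip(\eta_\beta)$. Together
with (\ref{rho}), this gives
\[
\sum_E\int|\nabla(\rho W_E)|\,d\mu\le C''\sum_E\int\rho W_E\,d\mu ,
\]
where $C''$ is absolute and does not depend on $\Lambda$. We now fix $\Lambda>C''$,
so that $LC''<1$. By the definition of $L$, the sets $\{\rho W_E>0\}$ cannot all have
measure at most $s$. Let $A=\{\rho W_E>0\}$ be one of them with $\mu(A)>s$.

Take $y\in A$, and $x\in T$ with $d(x,y)<2^{m-1}$. Let $\beta=(l,I_l)$ be a small
pair in the family of $x$. Then $l\ge m$, and so
$d(y,\Omega\setminus U_l(I_l))\ge2^{l-1}$. Thus $\eta_\beta(y)=1$. Since $W_E(y)>0$,
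it follows that $\beta\in E$. But then $\eta_\beta>0$ at every point of $A$, which
implies
\[
A_{2^{l-2}}\subset U_l(I_l).
\]
By (\ref{U}), this proves (\ref{goal}) for the intervals $J_l=I_l^*$, whose total
length is at least $1/8$.
\end{proof}

\subsection{The rearrangement inequality}

\begin{theorem}\label{T3}
(i) Let $f\in L^1$, and let $g_i$, $i\in\mathbb Z$, be Lipschitz functions. There is
a sequence $\hh$ in $\cD$ such that
$h_i^{\ast\ast}\le C(\Gamma_{i+p})_\mu^{\ast\ast}$ for all $i$, and
\[
|f-m(f)|_\mu^{\ast}(s)\le C\,\cH\hh(cs),\qquad0<s<1 .
\]

(ii) Let $f$ be Lipschitz. There is $h\in\cD$ such that
$h^{\ast\ast}\le C|\nabla f|_\mu^{\ast\ast}$ and
\[
|f-m(f)|_\mu^{\ast}(s)\le C\,\cH h(cs),\qquad0<s<1 .
\]
\end{theorem}

\begin{proof}
Subtracting a constant from $f$ and from the $g_i$, we may assume that $m(f)=0$. It
is enough to estimate $f_+$. Indeed, we can then treat $-f$ in the same way and add
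the two sequences.

(i) For each $k\in\mathbb Z$ with $s_k=\mu\{f\ge2^{k+1}\}>0$, apply Proposition
\ref{P} to $2^{-k}f-1$ and $2^{-k}g_i-1$. We obtain a set $A^k$ with
$\mu(A^k)\ge cs_k$, and intervals $J_{k,i}\subset[2^k,2^{k+1}]$ with
$\sum_i|J_{k,i}|\ge c2^k$. All the $J_{k,i}$ have disjoint interiors. The numbers
$\lambda_{k,i}=2^{-i}|J_{k,i}|$ and $V_{k,i}=\mu(A^k_{2^{i-p}})$ satisfy
$V_{k,i}\le3/4$ and
\[
\lambda_{k,i}V_{k,i}\le C\int\big(\Gamma_i(J_{k,i})-c\lambda_{k,i}\big)_+\,d\mu .
\]
It follows that, for every $b\ge0$,
\begin{equation}\label{piece}
(c\lambda_{k,i}-b)_+V_{k,i}\le C\int\big(\Gamma_i(J_{k,i})-b\big)_+\,d\mu .
\end{equation}
Define
\[
h_{i-p}=\sup_k\lambda_{k,i}\,\chi_{(0,V_{k,i}]},
\]
where the supremum of the empty family is $0$. We sum (\ref{piece}) over $k$, using
(\ref{add}) and the inequality $\sum(a_k-b)_+\le(\sum a_k-b)_+$ for $a_k\ge0$. This
gives
\[
\int(c\,h_{i-p}-b)_+\le C\int(\Gamma_i-b)_+\,d\mu .
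\]
By (\ref{maj}), $h_{i-p}^{\ast\ast}\le C(\Gamma_i)_\mu^{\ast\ast}$.

Using the set $A^k$ in (\ref{H2}), we find
\[
\cH\hh(cs_k)\ge\sum_i2^{i-p}\lambda_{k,i}\ge c2^k .
\]
If $2^{k+1}<(f_+)_\mu^{\ast}(s)\le2^{k+2}$, then $s_k\ge s$. Since $\cH\hh$ is
nonincreasing, the desired inequality follows.

(ii) Take $g_i=f$ for all $i$. Then
$\Gamma_i(J)=2|\nabla f|\chi_{\{f\in J^\circ\}}$ does not depend on $i$, so we can
sum (\ref{piece}) over both $k$ and $i$. Hence $h=\sup_ih_i$ satisfies
$h^{\ast\ast}\le C|\nabla f|_\mu^{\ast\ast}$. By (\ref{disc}), $\cH\hh\le2\cH h$.
\end{proof}

\subsection{The converse}

The next result does not use convexity.

\begin{theorem}\label{T4}
Let $\hh$ be a uniformly bounded sequence in $\cD$, with $h_i=0$ for large $i$ and
$h_{i+1}\le4h_i$ for all $i$. There are nonnegative Lipschitz functions $F$ and
$F_i$, $i\in\mathbb Z$, with the following properties.

(i) For $\Phi=F$ and for $\Phi=\sum_iF_i$, and for every constant $b$,
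\[
\cH\hh(s)\le256\,|\Phi-b|_\mu^{\ast}(s/32),\qquad0<s<1 .
\]

(ii) $\|F_i\|_X\le3\cdot2^i\|h_i\|_X$ and $\|\,|\nabla F_i|\,\|_X\le24\|h_i\|_X$.

(iii) If $h_i\le h\in\cD$ for all $i$, then $\|\,|\nabla F|\,\|_X\le24\|h\|_X$.
\end{theorem}

\begin{proof}
The function $a=\cH\hh$ is bounded and nonincreasing, and we may assume that it is
not identically zero. Let $t_0$ be the largest power of $2$ with $t_0\le1/16$ and
$a(t_0)>0$. Let $t_{k+1}$ be the largest power of $2$ with $a(t_{k+1})>32a(t_k)$, as
long as there is one. This defines finitely many $t_k$. We put $t_{-1}=2$.

Choose $A^k$ with $\mu(A^k)\ge t_k$ such that the numbers
$v_{k,i}=h_i(\mu(A^k_{2^i}))$ satisfy $\sum_i2^iv_{k,i}\ge a(t_k)/2$. We
\emph{retain} the index $(k,i)$ if $\mu(A^k_{2^{i-1}})<t_{k-1}$.

Suppose that $(k,j)$ is not retained. Then $k\ge1$, and $A'=A^k_{2^{j-1}}$ has
measure at least $t_{k-1}$. Moreover $A'_{2^{i-1}}\subset A^k_{2^i}$ for $i\ge j$.
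Therefore
\[
\sum_{i\ge j}2^iv_{k,i}\le8\sum_{i\ge j}2^{i-1}h_{i-1}(\mu(A'_{2^{i-1}}))
\le8a(t_{k-1})\le a(t_k)/4 .
\]
So the retained terms add up to at least $a(t_k)/4$.

Let $\zeta$ equal $1$ on $[0,1/8]$ and $0$ on $[1/4,\infty)$, and be linear in
between. For retained indices put
\[
f_{k,i}=2^iv_{k,i}\,\zeta\big(2^{-i}d(\cdot,A^k)\big),\qquad
E_{k,i}=\{d(\cdot,A^k)\le2^{i-2}\},
\]
and for the others put $f_{k,i}=0$. Define
\[
F=\max_k\sum_if_{k,i},\qquad F_i=\max_kf_{k,i}.
\]

(i) We have $\sum_iF_i\ge F\ge a(t_k)/4$ on $A^k$. Also
\[
\mu\Big\{\sum_iF_i>0\Big\}\le\frac34+\sum_{k\ge1}t_{k-1}\le\frac78 .
\]
Given $s$, let $t$ be the power of $2$ in $(s/32,s/16]$. We may assume that
$a(t)>0$. Let $k$ be the last index with $t_k\ge t$. Then
$a(s)\le a(t)\le32a(t_k)$. Each of the sets $A^k$ and $\{\Phi=0\}$ has measure
greater than $s/32$, and on one of them $|\Phi-b|\ge a(t_k)/8$. This proves (i).

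(ii) Both $2^{-i}F_i$ and $|\nabla F_i|/8$ are at most
$\max_kv_{k,i}\chi_{E_{k,i}}$. Given $\lambda>0$, let $\tau$ be the length of the
interval $\{h_i>\lambda\}$. If $(k,i)$ is retained and $v_{k,i}>\lambda$, then
$t_k\le\tau$ and $\mu(E_{k,i})\le\min(\tau,t_{k-1})$. Since the $t_k$ are distinct
powers of $2$,
\begin{equation}\label{count}
\sum_{k:\ t_k\le\tau}\min(\tau,t_{k-1})\le3\tau .
\end{equation}
So the distribution function of the maximum is at most three times that of $h_i$,
and (ii) follows.

(iii) For fixed $k$, the sum $\sum_if_{k,i}$ is a piecewise linear function of
$d(\cdot,A^k)$, and different terms vary on nonoverlapping intervals. Hence
$|\nabla F|\le8\sup_{k,i}v_{k,i}\chi_{E_{k,i}}$. For fixed $k$ the sets $E_{k,i}$ are
nested. So (\ref{count}) applies again, with $\tau$ the length of $\{h>\lambda\}$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
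Theorem \ref{T3}(ii) and the boundedness of dilations give $C_1\le CC_2$. Conversely,
given $h\in\cD$, apply Theorem \ref{T4} to $h_i=\min(h,N)$ for $i\le N$ and $h_i=0$
for $i>N$. We get
\[
\|\cH\hh\|_Y\le C\|F-F_\Omega\|_Y\le CC_1\|h\|_X .
\]
Now let $N\to\infty$, and use (\ref{disc}) and the Fatou property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Given $\varepsilon>0$, choose $g_i$ with
$\|G_i\|_X\le2^{-i}K(2^i,f)+\varepsilon4^{-|i|}$. Since $K(t,f)/t$ is nonincreasing,
the sequence given by Theorem \ref{T3}(i) satisfies
\[
\|\hh\|_{X,\theta,q}\le C\big(\|f\|_{\bes}+\varepsilon\big).
\]
Hence $C_1\le CC_2$.

Conversely, given $\hh$, let $h_i^N=\min(h_i,N)$ for $i\le N$ and $h_i^N=0$ for
$i>N$. Put $\tilde h_i=\sum_{l\ge0}4^{-l}h^N_{i+l}$. This sequence satisfies the
hypotheses of Theorem \ref{T4}, it dominates $\hh^N$, and
$\|\tilde\hh\|_{X,\theta,q}\le2\|\hh\|_{X,\theta,q}$. Let $\Phi=\sum_iF_i$ be the
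corresponding function. Splitting the sum at $i=l$, we get
\[
K(2^l,\Phi)\le24\sum_i\min(2^i,2^l)\|\tilde h_i\|_X .
\]
By Young's inequality for convolutions on $\mathbb Z$,
\[
\|\Phi\|_{\bes}\le\frac C{\theta(1-\theta)}\|\hh\|_{X,\theta,q}.
\]
By Theorem \ref{T4}(i),
$\|\cH\hh^N\|_Y\le C\|\Phi-\Phi_\Omega\|_Y\le CC_1\|\Phi\|_{\bes}$. We conclude by
letting $N\to\infty$.
\end{proof}

\section{Examples and Applications}\label{s5}

\subsection{Summary}

We describe the optimal target spaces. We then obtain two-sided forms of the
estimates for growth envelopes and of the Morrey-Sobolev theorem in \cite{MM2}.
Finally, we show that the isoperimetric profile does not suffice.

\subsection{Optimal targets}

\begin{corollary}
Let $\mu$ be a log-concave probability density on $\mathbb R^n$. The smallest r.i.
space $Y$ for which (\ref{sob}) holds is the one whose associate norm is
\[
\|g\|_{Y'}=\sup\Big\{\int_0^1|g|^{\ast}(s)\,\cH h(s)\,ds:\ h\in\cD,\ \|h\|_X\le1\Big\}.
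\]
The smallest r.i. target of $\bes$ is obtained by taking instead the supremum over
$\|\hh\|_{X,\theta,q}\le1$.
\end{corollary}

\begin{proof}
Both embeddings hold with target $L^1$. This follows from the $L^1$ Poincar\'{e}
inequality \cite{Bo2} and its $K$-functional form \cite{MM2}. So, by Theorems
\ref{T1} and \ref{T2}, the supremum is finite for $g=1$. Since $\cH h$ is
nonincreasing, the formula defines an r.i. norm. By duality, $\cH$ is bounded into an
r.i. space $Y_1$ exactly when $Y_1'\subset Y'$, that is, when $Y\subset Y_1$.
\end{proof}

\subsection{Growth envelopes}

Let $q'$ be the conjugate exponent of $q$. For a nonempty set $A$, put
\[
\mathcal G(A)=\Big\|\Big(\frac{2^{i\theta}}{\phi_X(\mu(A_{2^i}))}\Big)
_{\{i:\ \mu(A_{2^i})\le3/4\}}\Big\|_{\ell^{q'}} .
\]
The \textbf{growth envelope} of $\bes$ is
$E(s)=\sup\{|f-m(f)|_\mu^{\ast}(s):\|f\|_{\bes}\le1\}$.

\begin{corollary}\label{env}
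Let $\mathcal G(s)=\sup_{\mu(A)\ge s}\mathcal G(A)$. Then, for $0<s<1$,
\[
E(s)\le C\,\mathcal G(cs),\qquad
\mathcal G(s)\le\frac C{\theta(1-\theta)}\,E(cs).
\]
\end{corollary}

\begin{proof}
For $h\in\cD$ we have $h(\tau)\le\|h\|_X/\phi_X(\tau)$, with equality for multiples
of $\chi_{(0,\tau]}$. Hence $\mathcal G(s)$ is the supremum of $\cH\hh(s)$ over
$\|\hh\|_{X,\theta,q}\le1$. Now argue as in the proof of Theorem \ref{T2}, keeping
the pointwise inequalities instead of taking norms in $Y$.
\end{proof}

\subsection{Embedding into continuous functions}

When $Y=L^\infty$, only balls matter. The resulting condition is of the type studied
by Garsia and Rodemich \cite{GR}. It is necessary as well as sufficient, and it needs
no relative isoperimetric inequality for balls.

\begin{corollary}
The best constant in $\|f-f_\Omega\|_\infty\le C_1\|f\|_{\bes}$ is comparable to
$\sup_x\mathcal G(\{x\})$, with constants that depend only on $\theta$. If this
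supremum is finite and $q<\infty$, every $f\in X$ with $\|f\|_{\bes}<\infty$ is
essentially continuous. The best constant in
$\|f-f_\Omega\|_\infty\le C_1\|\,|\nabla f|\,\|_X$ is comparable, with absolute
constants, to
\[
\sup_{x\in\Omega}\ \sup_{h\in\cD,\ \|h\|_X\le1}\ \int_0^\infty h(\mu(B(x,r)))\,dr .
\]
\end{corollary}

\begin{proof}
If $x\in A$, then $B(x,r)\subset A_r$. If $A=B(x,\varepsilon)$ and
$r\ge\varepsilon$, then $A_r\subset B(x,2r)$. So, up to a factor $2$, the supremum of
$\mathcal G(A)$ over the sets of positive measure can be taken over points, and the
same is true for the integrals in (\ref{H1}). Both estimates now follow from Theorems
\ref{T1} and \ref{T2}.

For the continuity, choose Lipschitz $g_i$ with $2^i\|G_i\|_X\le2K(2^i,f)$. (If
$K(\cdot,f)$ vanishes, $f$ is constant by the first estimate.) Then
\[
K(t,f-g_i)\le3K(\min(t,2^i),f).
\]
By dominated convergence, $\|f-g_i\|_{\bes}\to0$ as $i\to-\infty$. So $f$ agrees a.e.
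with a uniform limit of Lipschitz functions.
\end{proof}

\subsection{The isoperimetric profile does not determine the embeddings}

\begin{example}\label{ex}
Let $\mu$ be the probability measure on $[0,1]^n$ with density proportional to
$\exp(-\sum_{j=1}^n2^jx_j)$, and let $I$ be its profile. Let $\mu_1$ be the even
log-concave measure on $\mathbb R$ with the same profile. For $X=Y=L^\infty$, the
best constant in (\ref{sob}) is at most $\sqrt n$ for $\mu$, and at least $n/6$ for
$\mu_1$.
\end{example}

\begin{proof}
The first bound is the diameter of the cube. The profile $I$ is symmetric and concave
\cite{EM1}. So $\mu_1$ exists, and its support is $[-R,R]$ with
$R=\int_0^{1/2}dt/I(t)$ (cf. \cite{Bo1}). The function $f(x)=x$ shows that the
constant for $\mu_1$ is at least $R$.

Let $a=2^j$. The set $\{x_j>b\}$ of $\mu$-measure $t$ has perimeter
$a\big(t+(e^a-1)^{-1}\big)$. This is at most $3at$ when $t\ge e^{-a}$. Hence
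\[
\int_{e^{-a}}^{e^{-a/2}}\frac{dt}{I(t)}\ge\frac16 .
\]
For $j=1,\dots,n$ these intervals do not overlap and lie in $(0,1/2)$. So
$R\ge n/6$.
\end{proof}

The same pair of measures works in the fractional case. Take $X=Y=L^\infty$ and
$q=\infty$. For $\mu$ we have $\|f-f_\Omega\|_\infty\le2K(\sqrt n,f)$, so the best
constant in Theorem \ref{T2} is at most $Cn^{\theta/2}$. For $\mu_1$ the function
$f(x)=x$ has $K(t,f)\le\min(t,R)$, so the best constant is at least
$R^\theta\ge(n/6)^\theta$.

\end{document}
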